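\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage[margin=1in]{geometry}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Bun}{\op{Bun}}
\newcommand{\SL}{\op{SL}}
\newcommand{\Sym}{\op{Sym}}
\newcommand{\rk}{\op{rk}}
\newcommand{\OO}{\mc{O}}
\newcommand{\DD}{\mc{D}}
\newcommand{\BB}{\mc{B}}
\newcommand{\TT}{\mc{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[The determinant of cohomology on a surface]{On the failure of finite generation for the determinant of cohomology on surfaces}
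\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a geometrically ruled surface with big anticanonical class over a curve of genus $g\ge 2$. We show that the determinant of cohomology line bundle on the stack of stable $\SL(2)$-bundles on $Z$ with large second Chern class has a section ring which is not finitely generated. For very general such $Z$ the same holds on the stack of all bundles. This answers a question of Belkale and Gibney. Criteria valid for all surfaces and all ranks are also given.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be a smooth complex projective surface with canonical class $K$, let $r\ge 2$, and let $\Bun_{\SL(r)}(Z)$ be the stack of vector bundles of rank $r$ on $Z$ with trivialized determinant. It carries the determinant of cohomology line bundle $\DD$, whose fiber at $E$ is $\det R\Gamma(Z,E)^{-1}$. For a line bundle $\mc L$ on a stack $\mc U$, write
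$$R(\mc U,\mc L)=\bigoplus_{m\ge 0}\op H^0(\mc U,\mc L^{\otimes m}).$$
Belkale and Gibney proved that $R(\Bun_{\SL(r)}(C),\DD)$ is finitely generated for every stable curve $C$. They asked whether the same is true of surfaces, or at least of special classes of surfaces \cite[Section 1.3]{BG}.

On a surface the second Chern class has to be fixed, since otherwise the stack has infinitely many connected components. Even then the stack is usually reducible. So we also fix an ample divisor $A$, and consider the open substack $\BB^n\subset \Bun_{\SL(r)}(Z)$ of bundles with $c_2=n$ which are slope stable for $A$. For $n\gg0$ it is normal and irreducible. Our main result is that finite generation fails on $\BB^n$ as well as on the full stack.

\begin{theorem}\label{main}
Let $C$ be a smooth curve of genus $g\ge 2$, let $\eta$ be a line bundle on $C$ of degree $e>2g-2$, and let $Z=\PP(\OO_C\oplus\eta)$. Take $r=2$ and $n\gg 0$.
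\begin{enumerate}
\item The ring $R(\BB^n,\DD)$ is a domain with finite dimensional graded pieces, and it is not finitely generated.
\item If $\eta^{2g-2}\otimes K_C^{-e}$ is not torsion, then $R(\mc U,\DD)$ is not finitely generated for any open substack $\mc U\subset\Bun_{\SL(2)}(Z)$ containing $\BB^n$. In particular this holds for the stack of all $\SL(2)$-bundles with $c_2=n$.
\end{enumerate}
\end{theorem}

These are exactly the geometrically ruled surfaces over $C$ on which $-K$ is big.

Each divisor $H$ on a surface determines a Donaldson line bundle $\mu(H)$ on $\Bun_{\SL(r)}(Z)$ (Definition \ref{defmu}), and for $r=2$ Serre duality gives $\DD^{\otimes 2}\cong\mu(-K)$. Theorem \ref{main} follows from a result on these line bundles, which holds on every surface and in every rank.

\begin{theorem}\label{general}
Let $Z$ be any smooth projective surface, $H$ a divisor on $Z$, and $r\ge 2$. For $n\gg0$, the ring $R(\BB^n,\mu(H))$ is a domain with finite dimensional graded pieces, and the following hold.
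\begin{enumerate}
\item For every open substack $\mc U\subset\Bun_{\SL(r)}(Z)$ containing $\BB^n$, there is a surjection of graded algebras $R(\mc U,\mu(H))\to R(Z,H)$.
\item If $H$ is nef and big, then $R(\BB^n,\mu(H))$ is finitely generated if and only if $H$ is semiample.
\item Suppose $H\sim_{\QQ}P+c\sigma$, where $c>0$ is rational, $\sigma$ is a smooth curve of genus at least $2$, and $P$ is a nef and big $\QQ$-divisor which has degree zero on $\sigma$ and on no other integral curve. Then $R(\BB^n,\mu(H))$ is not finitely generated.
\end{enumerate}
\end{theorem}

Parts (1) and (3) describe two different obstructions. The first is inherited from the surface. The second is present even when $R(Z,H)$ is finitely generated, and comes from stable bundles on $\sigma$.

\subsection{Further applications of Theorem \ref{general}}

A representation $V$ of a simple group $G$ gives a line bundle $\DD(V)$ on $\Bun_G(Z)$, with fiber $\det R\Gamma(Z,E\times_GV)^{-1}$ at $E$. The failure of finite generation is not special to $\SL(2)$.

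\begin{corollary}\label{groups}
Suppose $R(Z,-K)$ is not finitely generated, as is the case in Theorem \ref{main}(2). Let $G$ be any simple group and $V$ a nontrivial self-dual representation, for instance the adjoint one. Fix a nontrivial homomorphism $\SL(2)\to G$ and $n\gg0$. Then $R(\mc U,\DD(V))$ is not finitely generated for any open substack $\mc U\subset\Bun_G(Z)$ which contains the bundles induced from stable $\SL(2)$-bundles with $c_2=n$.
\end{corollary}

For the standard representation, the next result shows that counterexamples on $\BB^n$ can only occur in rank two and on birationally ruled surfaces.

\begin{theorem}\label{positive}
For $n\gg 0$, the ring $R(\BB^n,\DD)$ is finitely generated in each of the following cases:
\begin{enumerate}
\item $r\ge 3$;
\item $r=2$ and $-K$ is not pseudoeffective;
\item $r=2$ and $K$ is torsion, or $-K$ is nef and big.
\end{enumerate}
In cases (1) and (2) the ring is $\CC$.
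\end{theorem}

\subsection{Outline of the proof of Theorem \ref{general}}

A bundle with $c_2=n$ can degenerate to the kernel of a surjection $F\to\OO_z$, where $F$ is a bundle with $c_2=n-1$ and $z\in Z$. In the language of gauge theory, a bubble forms at $z$. Sections of $\mu(H)$ extend across the locus $\partial$ of such kernels. Fixing $F$ and letting $z$ vary, we get sections of $\OO_Z(H)$. Theta functions of curves in $Z$ are sent to the equations of those curves, which gives (1).

For (2), we move the polarization close to $H$. This changes the moduli space only in codimension at least two, and on the new moduli space $\mu(H)$ is semiample.

For (3), we let the bubble approach $\sigma$. For $b>1$ there is a valuation $w_b$ giving weight $1$ to the distance from $z$ to $\sigma$, and weight $b$ to the equations of $\partial$. Put $b_0=1+(2g-2)/e$, where $g$ is the genus of $\sigma$ and $e=-\sigma^2$. Initial forms of sections are sections of stable bundles on $\sigma$. From this we deduce that each section $s$ of $\mu(mH)$ satisfies $w_b(s)\ge mc$ for $b$ in some neighborhood of $b_0$. On the other hand, for each $b<b_0$ the theorem on formal functions produces a section violating this inequality. A finitely generated ring cannot have both properties.

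\subsection{What is not proved}

These results fall short of a classification. We do not decide finite generation of $R(\BB^n,\DD)$ in rank two for all rational surfaces, and parts (2) and (3) of Theorem \ref{general} concern the stable locus only. See Section \ref{history}.

\section{Determinant line bundles and theta functions}\label{bundles}

Here we recall the line bundles and the sections used throughout. The constructions are standard; see \cite[Chapter 8]{HL}.

\subsection{The line bundles $\DD$ and $\mu(H)$}

Let $\TT$ be the stack of torsion free sheaves of rank $r$ on $Z$ with trivialized determinant, and $\TT^n$ the part with $c_2=n$. Let $\mc E$ be the universal sheaf and $p:\TT\times Z\to\TT$ the projection. There is a homomorphism
$$\lambda:\op K_0(Z)\to\op{Pic}(\TT),\qquad \lambda(u)=\det Rp_*(\mc E\otimes u)^{-1}.$$

\begin{definition}\label{defmu}
We set $\DD=\lambda(\OO_Z)$ and $\mu(H)=\lambda\big([\OO_Z]-[\OO_Z(-H)]\big)$.
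\end{definition}

Since $\det\mc E$ is trivial, $\lambda$ kills the class of every point. A class of rank zero is determined by its determinant, up to a combination of classes of points. Hence $\lambda(u)\cong\mu(\det u)$ whenever $\rk u=0$, and $\mu$ is a homomorphism.

Let $\iota$ be the involution $E\mapsto E^*$ of $\Bun_{\SL(r)}(Z)$. Serre duality gives $\iota^*\DD\cong\lambda(\OO_Z(K))^{-1}$. In rank two $E^*\cong E$ canonically. So on $\Bun_{\SL(r)}(Z)$,
\begin{equation}\label{serre}
\DD\otimes\iota^*\DD\cong\mu(-K),\qquad\text{and}\qquad \DD^{\otimes 2}\cong\mu(-K)\ \text{ if } r=2.
\end{equation}

\subsection{Theta functions}\label{thetas}

Let $C\subset Z$ be an integral curve with normalization $\nu:\widetilde C\to Z$, and let $G$ be a vector bundle on $\widetilde C$ with $\chi(G)=0$. For $E$ in $\TT$, the derived tensor product of $E$ and $\nu_*G$ is the sheaf $\nu_*(\nu^*E\otimes G)$. It has Euler characteristic zero and no $\op H^2$. The usual determinant construction therefore gives a section
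$$\theta_G\in\op H^0\big(\TT,\mu(C)^{\otimes\rk G}\big),$$
which vanishes at $E$ exactly when $\op H^0(\widetilde C,\nu^*E\otimes G)\ne0$.

We use Faltings' criterion \cite{Fa}: for $C$ smooth, $E|_C$ is a semistable vector bundle if and only if $\theta_G(E)\neq0$ for some $G\ne 0$.

\subsection{Veronese subrings}\label{veronese}

A Veronese subring of a finitely generated graded algebra is finitely generated. For a graded domain $R$ the converse holds. Indeed, multiplication by a suitable power of a nonzero homogeneous element embeds each nonzero module $\bigoplus_m R_{a+md}$ in the noetherian ring $\bigoplus_mR_{md}$.

\section{Sheaves with large second Chern class}\label{large}

In this section we bound the locus of strictly semistable sheaves, and study the restriction of a general sheaf to a curve.

\subsection{Notation and basic results}

Stability means slope stability unless Gieseker stability is specified, and refers to $A$ unless another class is named. A subscript $0$ on $\op{Hom}$, $\op{Ext}$ or $\mc End$ denotes the traceless part. Bounds on $n$ may depend on $Z$, $r$, $A$ and $H$. Let $M_n$ be the projective moduli scheme of Gieseker semistable sheaves of rank $r$ with trivial determinant and $c_2=n$. Put
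$$d(n)=2rn-(r^2-1)\chi(\OO_Z).$$

\begin{theorem}[\cite{GL,OG}; see {\cite[Chapter 9]{HL}}]\label{ogrady}
For $n\gg0$, the scheme $M_n$ is normal and irreducible of dimension $d(n)$. Its general point is a stable bundle $F$ with $\op H^2(\mc End_0F)=0$.
\end{theorem}

The stable locus of $\TT^n$ is a gerbe over the stable locus of $M_n$, banded by the $r$-th roots of unity. These act on $\lambda(u)$ with weight $-\chi(E\otimes u)$, which is divisible by $r$ if $\rk u=0$. So $\mu(H)$ and $\DD^{\otimes r}$ descend to the stable locus of $M_n$, together with their sections.

\subsection{Strictly semistable sheaves}

Fix a nef and big divisor $P$, allowing $P=A$, and put $A_t=(1-t)A+tP$ for rational $t\in[0,1)$. Each $A_t$ is ample. The next two lemmas adapt the usual estimates for a change of polarization (\cite{Q}, \cite[Section 4.C]{HL}) to a segment whose endpoint need not be ample. The constants are independent of $n$ and $t$.

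\begin{lemma}\label{ext2}
There is a constant $B$ such that $\dim\op{Ext}^2(E_1,E_2)\le B$ whenever $E_1$ and $E_2$ are $A_t$-semistable sheaves of slope zero and rank at most $r$.
\end{lemma}

\begin{proof}
By Serre duality it suffices to bound $h^0(W)$, where $W=\mc Hom(E_2,E_1^{**})\otimes\OO(K)$. This bundle has rank at most $r^2$, and is $A_t$-semistable of slope $K\cdot A_t$. Let $W'\subset W$ be the subsheaf generated by the global sections. Then $c_1(W')$ is nef, and $c_1(W')\cdot A_t$ is bounded above.

Choose a rational $0<\epsilon\le1$ such that $P-\epsilon A$ is $\QQ$-linearly equivalent to an effective divisor. Then $\epsilon\, c_1(W')\cdot A\le c_1(W')\cdot A_t$, so the $A$-degree of $W'$ is bounded. Every quotient of $W'$ has nonnegative degree, so the maximal $A$-slope of $W'$ is bounded too. The Le Potier--Simpson estimate \cite[Section 3.3]{HL} bounds $h^0(W')=h^0(W)$ in terms of the rank and the maximal slope.
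\end{proof}

Suppose $E\in\TT^n$ is strictly semistable for $A_t$. Then there is an exact sequence
\begin{equation}\label{destab}
0\to E_1\to E\to E_2\to0
\end{equation}
of nonzero torsion free $A_t$-semistable sheaves of slope zero. We call $t$ a \emph{wall} if there is such a sequence with $c_1(E_1)\cdot P\neq0$.

\begin{lemma}\label{walls}
For each $n$ there are only finitely many walls. There is a constant $B'$ such that the sheaves which are strictly semistable for some $A_t$ form a set of dimension at most $(2r-1)n+B'$. This holds in $\TT^n$, and also in the Gieseker moduli space for any $A_t$.
\end{lemma}

\begin{proof}
In \eqref{destab}, put $r_i=\rk E_i$, $\gamma=c_1(E_1)=-c_1(E_2)$, and $\delta_i=c_2(E_i)-\frac{r_i-1}{2r_i}\gamma^2$. Bogomolov's inequality says that $\delta_i\ge0$. Additivity of the Chern character gives
$$n=\delta_1+\delta_2+\frac{r}{2r_1r_2}(-\gamma^2).$$
All classes on the closed segment from $A$ to $P$ have positive square, and $\gamma\cdot A_t=0$. By the Hodge index theorem and compactness, $\|\gamma\|^2\le B_1(-\gamma^2)$ for a fixed norm on $\op{NS}(Z)_{\mathbb R}$ and a constant $B_1$. For given $n$ there are thus finitely many numerical classes $\gamma$, and so finitely many walls.

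By Riemann--Roch,
$$-\chi(E_1,E_2)=r_2\delta_1+r_1\delta_2+\frac{r^2}{2r_1r_2}(-\gamma^2)-\frac r2\,\gamma\cdot K-r_1r_2\chi(\OO_Z)\ \ge\ n-B_2$$
for a constant $B_2$, since the surplus multiple of $-\gamma^2$ dominates the term linear in $\gamma$.

By Lemma \ref{ext2}, the stack of sheaves has dimension at most $-\chi(E_i,E_i)+B$ at $E_i$. The stack of extensions of $E_2$ by $E_1$ has dimension at most $-\chi(E_2,E_1)+B$. So the stack of sequences \eqref{destab} has dimension at most
$$-\chi(E,E)+\chi(E_1,E_2)+3B\ \le\ (2r-1)n-r^2\chi(\OO_Z)+B_2+3B.$$
It maps representably to the stack of sheaves. Trivializing the determinant adds at most $1$ to the bound. Passing to a moduli space adds at most $r^2$, which bounds the dimension of the automorphism group of a semistable sheaf.
\end{proof}

For $n\gg0$ the bound in Lemma \ref{walls} is at most $d(n)-2$.

\subsection{Restriction to curves}

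Let $F_0$ be a vector bundle and $L$ a line bundle on $Z$. Let $E$ be the kernel of a general surjection $F_0\to\OO_{z_1}\oplus\dots\oplus\OO_{z_k}$, where the points $z_i$ are general. Then
\begin{equation}\label{kill}
\op{Hom}_0(E,E\otimes L)=0\qquad\text{if } k\ge h^0(\mc End_0F_0\otimes L).
\end{equation}
Indeed, this space consists of sections of $\mc End_0F_0\otimes L$ which preserve a chosen hyperplane at each $z_i$. A nonzero traceless section does not preserve a general hyperplane at a general point, so each point lowers the dimension until it is zero.

For an $\SL(r)$-bundle $F$ and a representation $V$, we write $V(F)$ for the associated vector bundle.

\begin{lemma}\label{restrict}
\begin{enumerate}
\item Let $n\gg0$. Let $C\subset Z$ be any integral curve, with normalization $\nu:\widetilde C\to Z$, and let $\mc W\subset\Bun_{\SL(r)}(\widetilde C)$ be any open substack containing the trivial bundle. Then $\nu^*F\in\mc W$ for general $F\in M_n$. The bound on $n$ does not depend on $C$ or $\mc W$.
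\item Let $C\subset Z$ be a smooth curve of genus at least $2$. For $n\gg0$, depending on $C$, and very general $F\in M_n$, the bundle $V(F)|_C$ is stable for every irreducible representation $V$ of $\SL(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply \eqref{kill} with $F_0=\OO_Z^{\oplus r}$, $L=\OO(K)$ and $k=n$. The resulting sheaf $E$ is semistable, and is trivial near $C$. At $E$ the stack $\TT^n$ is smooth of dimension $d(n)$. By Lemma \ref{walls}, a general deformation of $E$ is stable. It remains locally free along $C$, with pullback in $\mc W$. These are open conditions, and $M_n$ is irreducible.

(2) Apply \eqref{kill} with $F_0$ a fixed stable $\SL(r)$-bundle and $L=\OO(K+C)$. By irreducibility of $M_n$ and Serre duality, $\op H^2(\mc End_0F(-C))=0$ for general $F\in M_n$. So $\op H^1(\mc End_0F)\to\op H^1(\mc End_0F|_C)$ is onto, and restriction is a dominant map from $\BB^n$ to the irreducible stack $\Bun_{\SL(r)}(C)$.

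For each of the countably many $V$, stability of the associated bundle is an open condition on $\Bun_{\SL(r)}(C)$. By \cite{NS}, it is satisfied by the bundle attached to a homomorphism $\pi_1(C)\to\op{SU}(r)$ with dense image.
\end{proof}

\section{The bubbling homomorphism: The proof of Theorem \ref{general}(1)}\label{bubbling}

Here we describe the locus $\partial$ mentioned in the introduction, and extend sections across it. From now on $n\gg0$.

\subsection{Notation}

Let $S\subset M_{n-1}$ be the open set of stable bundles $F$ with $\op H^2(\mc End_0F)=0$. Let $\partial\to S\times Z$ be the $\PP^{r-1}$-bundle whose fiber over $(F,z)$ is the space of one dimensional quotients $Q$ of the fiber $F_z$. The part of $\partial$ lying over $F$ is the projective bundle $q:\PP(F)\to Z$. Each point of $\partial$ gives a stable sheaf
$$E=\ker(F\to Q\otimes\OO_z)$$
with $c_2=n$ and $E^{**}=F$. Since $F$ is simple, the resulting map $\partial\to M_n$ is injective. Let $M^\circ\subset M_n$ be the union of $\partial$ and the locus of stable bundles.

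Write $V_{m,j}$ for the irreducible representation of $\SL(r)$ with highest weight $(m+j,0,\dots,0,-j)$, and put $V_j=V_{0,j}$.

\subsection{The structure of $M^\circ$}

\begin{lemma}\label{boundary}
\begin{enumerate}
\item $M^\circ$ is open in $M_n$ and smooth along $\partial$. The locus $\partial$ is a smooth closed subvariety of $M^\circ$ of codimension $r-1$, with conormal bundle
$$N^*\cong T_{\partial/S\times Z}\otimes\OO(K).$$
\item On $\PP(F)$ one has $\DD\cong\OO(1)$ and $\mu(H)\cong q^*\OO(H)$. For $m,j\ge0$,
\begin{equation}\label{bott}
Rq_*\big(\Sym^jN^*\otimes\OO(m)\big)\cong V_{m,j}(F)\otimes\OO(jK).
\end{equation}
\item The complement of $M^\circ$ in $M_n$ has codimension at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $E\in\partial$. Since $\op{Hom}_0(E,E(K))\subset\op{Hom}_0(F,F(K))=0$, the scheme $M_n$ is smooth at $E$. Near $z$ we have $E\cong\OO^{r-1}\oplus\mathfrak m_z$. So near $(E,z)$, a local universal family on $M_n\times Z$ is the cokernel of a map $f:\OO\to\OO^{r+1}$. On $\{E\}\times Z$ we may take $f=(0,\dots,0,x_1,x_2)$, where $x_1,x_2$ are coordinates at $z$.

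The derivative of $f$ along $M_n$ is the local-to-global map
$$\op{Ext}^1_0(E,E)\to\mc Ext^1(E,E)_z\cong\CC^{r+1}.$$
It is surjective, because $\op H^2(\mc End_0E)=\op H^2(\mc End_0F)=0$. The derivative along $Z$ is injective. So the zero scheme $\mc N$ of $f$ is smooth of codimension $r+1$, and it embeds locally in $M_n$ with codimension $r-1$.

Over $\mc N$, the family is locally $\OO^{r-1}\oplus I$, where $I$ is the ideal of a moving point. Its double dual is therefore a family of bundles, and these lie in $S$ near $E$. This identifies $\mc N$ with a neighborhood of $E$ in $\partial$. All other sheaves near $E$ are locally free, so $M^\circ$ is open.

The normal bundle of $\mc N$ in $M_n\times Z$ is $\op{Hom}(\ker f|_{\mc N},\op{coker}f|_{\mc N})$. At $E$ the kernel is $\op{Tor}_1(E,\OO_z)=Q\otimes K_z$. The cokernel is $E\otimes\OO_z$, and sits in an exact sequence
$$0\to Q\otimes\Omega_{Z,z}\to E\otimes\OO_z\to W\to0,\qquad W=\ker(F_z\to Q).$$
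By the local form of $f$, the tangent space $T_zZ$ maps onto $\op{Hom}(Q\otimes K_z,Q\otimes\Omega_{Z,z})$. So the normal bundle of $\partial$ in $M_n$ has fiber $W\otimes Q^{-1}\otimes K_z^{-1}$. These identifications are canonical, and $T_{\partial/S\times Z}$ has fiber $\op{Hom}(W,Q)$. This proves (1).

(2) On $\PP(F)\times Z$, the family is the kernel of the surjection from $F$ onto $\OO(1)$ placed on the graph of $q$. Hence $\lambda(u)$ restricts to $\OO(\rk u)\otimes q^*\det u$. Formula \eqref{bott} follows from (1) and Bott's theorem for $\PP^{r-1}$.

(3) Strictly semistable sheaves are covered by Lemma \ref{walls}. Consider stable sheaves $E$ for which $E^{**}/E$ has length $\ell\ge1$. The length $\ell$ quotients of a rank $r$ bundle form a scheme of dimension $(r+1)\ell$ \cite[Theorem 6.A.1]{HL}. The bundle $E^{**}$ depends on at most $d(n-\ell)+B$ parameters, by Lemma \ref{ext2}. So these sheaves have codimension at least $(r-1)\ell-B$, which is enough for $\ell\ge B+2$.

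For the finitely many smaller $\ell$, Theorem \ref{ogrady} applies to $M_{n-\ell}$, and the codimension is at least $(r-1)\ell$. Only $r=2$, $\ell=1$ remains. Such a sheaf lies in $\partial$ unless $E^{**}\notin S$, and this is one further condition.
\end{proof}

\begin{lemma}\label{extend}
For every divisor $H$, one has $\op H^0(\BB^n,\mu(H))=\op H^0(M^\circ,\mu(H))$, and this space is finite dimensional. Regular functions on $\BB^n$ are constant.
\end{lemma}

\begin{proof}
For $r\ge3$, the locus $\partial$ has codimension at least two, and the equality follows from normality. For $r=2$, suppose a section has a pole of order $j>0$ along $\partial$. Its leading term is a nonzero section of $\mu(H)\otimes N^{\otimes j}$ on $\partial$. This is impossible, since that line bundle has degree $-2j$ on the fibers of $\partial\to S\times Z$. The other assertions follow from Lemma \ref{boundary}(3), as $M_n$ is normal and projective.
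\end{proof}

Since $\BB^n$ is integral, this gives the opening assertion of Theorem \ref{general}.

\subsection{Proof of Theorem \ref{general}(1)}

\begin{definition}\label{beta}
For $F\in S$, the \emph{bubbling homomorphism}
$$\beta_F:R(\BB^n,\mu(H))=R(M^\circ,\mu(H))\longrightarrow R(\PP(F),q^*\OO(H))=R(Z,H)$$
is restriction to $\PP(F)\subset\partial$.
\end{definition}

\begin{lemma}\label{equation}
Let $C\subset Z$ be an integral curve, and let $\xi$ be a line bundle on $\widetilde C$ with no cohomology. For general $F\in S$, the section $\beta_F(\theta_\xi)$ of $\OO(C)$ has divisor $C$.
\end{lemma}

\begin{proof}
By Lemma \ref{restrict}(1), $\op H^0(\nu^*F\otimes\xi)=0$ for general $F$. If $z\notin C$, the kernel of $F\to\OO_z$ agrees with $F$ near $C$. So $\beta_F(\theta_\xi)$ has no zeros off $C$. Its divisor is a multiple of $C$ linearly equivalent to $C$, and hence is $C$.
\end{proof}

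\begin{proof}[Proof of Theorem \ref{general}(1)]
Choose a homogeneous basis of the vector space $R(Z,H)$. The divisors of the basis elements involve countably many integral curves $C_i$. Choose a line bundle $\xi_i$ without cohomology on each $\widetilde C_i$, and take $F$ for which Lemma \ref{equation} holds for all $i$.

Suppose a basis element $s$ of degree $m$ has divisor $\sum a_iC_i$. Then $\prod\theta_{\xi_i}^{a_i}$ is a section of $\mu(mH)$ on all of $\TT$, and $\beta_F$ sends it to a nonzero multiple of $s$. So restriction from $\mc U$ to $\BB^n$, followed by $\beta_F$, is surjective.
\end{proof}

\section{Nef and big classes: The proof of Theorem \ref{general}(2)}\label{nef}

In this section $P$ is a big and semiample divisor. We construct a projective model of $M^\circ$ on which $\mu(P)$ is semiample. For ample $P$ the semiampleness argument is that of Le Potier and Li \cite{LP,Li}.

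\subsection{Notation}

Let $\pi:Z\to Y$ be the birational morphism onto a normal surface defined by the multiples of $P$. Using Lemma \ref{walls}, choose a rational $t_0\in[0,1)$ larger than every wall, and put $A'=A_{t_0}$. Let $M'$ be the Gieseker moduli space for $A'$, with the same invariants as $M_n$.

Let $\Omega\subset M^\circ$ be the open set of sheaves which are also $A'$-stable. It is an open subscheme of $M'$ as well. Let $M^+$ be the normalization of the closure of $\Omega$ in $M'$. As $\Omega$ is normal, it is an open subset of $M^+$.

\subsection{The precise statement and proof}

\begin{proposition}\label{model}
The complement of $\Omega$ has codimension at least two in $M^\circ$ and in $M^+$. The line bundle $\mu(P)$ descends to $M'$, and is semiample there.
\end{proposition}

\begin{proof}
Fix a sheaf $E$ and a closed subinterval of $[0,1)$ with rational endpoints. By Grothendieck's lemma \cite[Lemma 1.7.9]{HL}, the saturated subsheaves of $E$ having nonnegative degree at one of the endpoints have only finitely many numerical first Chern classes. So on this interval, stability and semistability of $E$ are decided by finitely many inequalities which are linear in $t$. This has two consequences.

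First, a sheaf which is semistable for one of $A$, $A'$ and is not stable for both must be strictly semistable for some $A_t$. The codimension assertion therefore follows from Lemmas \ref{walls} and \ref{boundary}(3).

Second, there are no walls in $[t_0,1)$. So an $A'$-semistable sheaf $E$ is $A_t$-semistable for all $t\in[t_0,1)$, and in the limit it is $P$-semistable. Moreover, if $E$ is Gieseker polystable for $A'$, each stable summand $E_i$ satisfies $c_1(E_i)\cdot P=0$.

Write $\mu(P)=\lambda(u)$ with $\rk u=\chi(u)=0$. Then $\chi(E_i\otimes u)=c_1(E_i)\cdot P=0$. So the automorphisms of a polystable sheaf act trivially on the fiber of $\mu(P)$, and $\mu(P)$ descends to $M'$ by Kempf's lemma.

Finally, let $E$ represent a point of $M'$. The sheaf $(\pi_*E)^{**}$ is semistable on the normal polarized surface $Y$. Flenner's restriction theorem \cite{Fl} says that its restriction to a general curve of large degree is semistable. So $E|_C$ is a semistable bundle for a general $C\in|aP|$, with $a$ large and divisible. By Section \ref{thetas}, some section $\theta_G$ of a positive power of $\mu(P)$ is nonzero at $E$.
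\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(2)]
Suppose $H$ is semiample, and take $P=H$. By Lemma \ref{extend} and Proposition \ref{model},
$$R(\BB^n,\mu(H))=R(\Omega,\mu(H))=R(M^+,\mu(H)).$$
This is the section ring of a semiample line bundle on a projective variety, so it is finitely generated.

Conversely, if this ring is finitely generated, then so is its quotient $R(Z,H)$. A nef and big divisor with finitely generated section ring is semiample (\cite{Z}, \cite[Theorem 2.3.15]{Laz}).
\end{proof}

\section{Negative curves of higher genus: The proof of Theorem \ref{general}(3)}\label{mumford}

\subsection{Notation}

We may replace $H$ by a multiple, and so assume that $H\sim P+c\sigma$ with $P$ and $c$ integral. This is the Zariski decomposition of $H$, so $R(Z,H)\cong R(Z,P)$. If $P$ is not semiample, this ring is not finitely generated, and Theorem \ref{general}(1) finishes the proof. We therefore assume that $P$ is semiample, and keep the notation of Section \ref{nef}. The morphism $\pi$ contracts $\sigma$ to a point and is an isomorphism elsewhere.

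Let $g\ge2$ be the genus of $\sigma$, and put
$$e=-\sigma^2>0,\qquad b_0=\frac{K\cdot\sigma}{e}=1+\frac{2g-2}{e}>1.$$
For integers $i,j,m$ we have
\begin{equation}\label{degree}
(mH+jK-i\sigma)\cdot\sigma=e\,(i+b_0j-mc).
\end{equation}

Let $\partial_\sigma\subset\partial$ be the inverse image of $S\times\sigma$. It is a smooth irreducible divisor in $\partial$. Near a point of $\partial_\sigma$, let $\rho_1,\dots,\rho_{r-1}$ generate the ideal $I_\partial$ of $\partial$ in $M^\circ$. Let $y$ be a function whose restriction to $\partial$ is an equation for $\partial_\sigma$.

\begin{definition}
For real $b>1$, let $w_b$ be the monomial valuation at the generic point of $\partial_\sigma$ with $w_b(y)=1$ and $w_b(\rho_1)=\dots=w_b(\rho_{r-1})=b$. A monomial has \emph{type} $(i,j)$ if it has degree $i$ in $y$ and total degree $j$ in the $\rho$'s.
\end{definition}

A different choice of coordinates transforms the $\rho$'s by an invertible matrix of functions, and replaces $y$ by a unit multiple plus an element of $I_\partial$. Since $b>1$, this affects neither $w_b$ nor the decomposition of initial forms by type. So the initial form of a section $s$ of a line bundle $\mc L$ on $M^\circ$ is a sum of globally defined terms
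\begin{equation}\label{initial}
s_{ij}\in\op H^0\big(\partial_\sigma,\ \mc L\otimes\Sym^jN^*\otimes\OO(-i\sigma)\big),\qquad i+bj=w_b(s).
\end{equation}
For fixed $s\neq0$, the function $b\mapsto w_b(s)$ is the minimum of finitely many linear functions $i+bj$. Here $(i,j)$ runs over the minimal types in an expansion of $s$.

\subsection{Outline}

We prove the following two statements.

\begin{proposition}\label{lower}
Let $s$ be a nonzero section of $\mu(mH)$ on $M^\circ$. Then $w_b(s)\ge mc$ for all $b$ in a neighborhood of $b_0$, which may depend on $s$.
\end{proposition}

\begin{proposition}\label{upper}
For every $b$ with $1<b<b_0$, there are $m>0$ and a section $s$ of $\mu(mH)$ on $M^\circ$ with $w_b(s)<mc$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{general}(3), assuming these]
Suppose the ring had finitely many homogeneous generators. By Proposition \ref{lower}, there is a single $b\in(1,b_0)$ such that $w_b(s)\ge c\deg s$ for every generator $s$. As $w_b$ is a valuation, the inequality then holds for all homogeneous elements. This contradicts Proposition \ref{upper}.
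\end{proof}

\subsection{Step (1): Initial forms}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $s_{ij}$ be a nonzero term of the initial form \eqref{initial} for $w_{b_0}$. Restrict it to $\PP(F|_\sigma)$ for a very general $F\in S$. By \eqref{bott} we obtain a nonzero section of
$$V_j(F)|_\sigma\otimes\OO_\sigma(mH+jK-i\sigma).$$
This bundle is stable by Lemma \ref{restrict}(2), and its slope is given by \eqref{degree}. Hence $i+b_0j\ge mc$. A stable bundle of slope zero and rank greater than one has no sections, so equality forces $j=0$.

There are thus two cases. If $w_{b_0}(s)>mc$, the assertion follows by continuity. If $w_{b_0}(s)=mc$, then $(mc,0)$ is the only type attaining the minimum at $b_0$. In that case $w_b(s)=mc$ for all $b$ near $b_0$.
\end{proof}

\subsection{Step (2): A fiber of the morphism defined by $\mu(P)$}

By Proposition \ref{model}, there is a morphism $\phi:M^+\to U$ with connected fibers onto a projective variety, with $\phi^*\OO_U(1)\cong\mu(a_0P)$ for some $a_0>0$ and some very ample $\OO_U(1)$.

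Fix a smooth curve $C_0$ of genus at least $2$ in a multiple of $P$. Fix a very general $F\in S$. By Lemma \ref{restrict}(2), the bundles $F|_{C_0}$, $F|_\sigma$ and $V_j(F)|_\sigma$ are all stable. Stability on $C_0$ implies that $F$ is $P$-stable. Being $A$-stable too, it is $A'$-stable. So $\PP(F)\subset\Omega$.

Put $\Sigma=\PP(F|_\sigma)$. The line bundle $\mu(P)$ is numerically trivial on $\Sigma$, so $\phi(\Sigma)$ is a point $u$. We will show that $\Sigma$ is the whole fiber over $u$. The reason is that modifying $F$ along $\sigma$ raises $c_2$ by more than one.

\begin{lemma}\label{cost}
Let $F'$ be a vector bundle with trivial determinant which is isomorphic to $F$ over $Z\setminus\sigma$. Then either $F'\cong F$, or $c_2(F')\ge c_2(F)+2$.
\end{lemma}

\begin{proof}
Regard $F$ and $F'$ as subsheaves of $F(a\sigma)$ for some $a\gg0$, and put $G=F\cap F'$. The sheaves $F/G$ and $F'/G$ are supported on $\sigma$. Comparing first Chern classes, they have the same length $\ell$ at the generic point of $\sigma$. If $\ell=0$ then $F=F'$, both being locally free. Assume $\ell\ge1$.

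Filter $F/G$ by the powers of the ideal of $\sigma$. The graded pieces are quotients of the stable bundles $F(-i\sigma)|_\sigma$, $i\ge0$, which have slope $ie\ge0$. Their ranks add up to $\ell$. So
$$\chi(F/G)\ge\ell(1-g).$$
The inequality is strict if $\ell=1$, for then the piece with $i=0$ is a rank one quotient of $F|_\sigma$.

Next, $F'/G$ embeds in $F(a\sigma)/F$. It is therefore filtered by subsheaves of the stable bundles $F(i\sigma)|_\sigma$, $i\ge1$, which have slope $-ie\le-1$. So
$$\chi(F'/G)\le\ell(1-g)-\ell.$$
Subtracting gives $c_2(F')-c_2(F)=\chi(F)-\chi(F')\ge2$, both for $\ell=1$ and for $\ell\ge2$.
\end{proof}

\begin{lemma}\label{fiber}
As a set, $\phi^{-1}(u)=\Sigma$.
\end{lemma}

\begin{proof}
Let $E$ represent the image in $M'$ of a point of $\phi^{-1}(u)$. Take $a$ large and divisible, and $C\in|aP|$ general. Then $C$ is smooth and disjoint from $\sigma$. We use the restriction theorem for nef polarizations \cite[Theorem 5.2]{La}: a bundle which is stable for a nef and big class $P$ stays stable on every smooth curve in $|aP|$, once $a$ is large. Thus $F|_C$ is stable.

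Choose $G$ on $C$ with $\theta_G(F)\ne0$. Then $\theta_G$ does not vanish on $\Sigma$. A power of it is pulled back from $U$, so it vanishes nowhere on $\phi^{-1}(u)$. Where $\theta_G\ne0$, restriction to $C$ defines a morphism from $M^+$ to the moduli space $\op{SU}_C(r)$ of semistable bundles. The ample theta bundle pulls back to $\mu(C)$, which is numerically trivial on the connected projective scheme $\phi^{-1}(u)$. So this morphism is constant on $\phi^{-1}(u)$. Since $F|_C$ is stable, we get $E|_C\cong F|_C$.

The sheaf $\mc H=(\pi_*\mc Hom(F,E^{**}))^{**}$ is reflexive on the normal surface $Y$. By the lemma of Enriques--Severi--Zariski, we may assume $a$ was chosen so that $\op H^1(Y,\mc H(-C))=0$. The isomorphism on $C$ then extends to a map $F\to E^{**}$ over $Z\setminus\sigma$. Its determinant is a regular function on the complement of a point in $Y$, and so is a nonzero constant. Hence $F\cong E^{**}$ over $Z\setminus\sigma$.

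Now $c_2(E^{**})\le n=c_2(F)+1$, so Lemma \ref{cost} gives $E^{**}\cong F$. Thus $E$ has colength one in $F$, and $\phi^{-1}(u)\subset\PP(F)$. The image of $\phi^{-1}(u)$ in $Z$ is a connected closed set containing $\sigma$, on which $P$ is numerically trivial. It must be $\sigma$.
\end{proof}

\subsection{Step (3): Construction of sections}

\begin{proof}[Proof of Proposition \ref{upper}]
For an integer $j>0$, let $k$ be the largest integer such that
$$(k\sigma+jK)\cdot\sigma=e(b_0j-k)>2g-2.$$
Then $k/j\to b_0$ as $j\to\infty$. Fix $j$ so large that $k>bj$. Let $\mc L$ be a coherent sheaf on $M^+$ whose restriction to $\Omega$ is $\mu(k\sigma)\otimes I_\partial^{\,j}$.

Let $I$ be the ideal of $\Sigma$ in $M^+$. As $\Sigma\subset\partial\subset\Omega$ are smooth along $\Sigma$, there is an exact sequence
$$0\to N^*|_\Sigma\to I/I^2\to\OO_\Sigma(-\sigma)\oplus(T_F^*S\otimes\OO_\Sigma)\to0.$$
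It follows that each $I^t\mc L/I^{t+1}\mc L$ has a filtration whose graded pieces are sums of the bundles
$$\mc L_{i',j'}=\big(\mu(k\sigma)\otimes\Sym^{j'}N^*\otimes\OO(-i'\sigma)\big)\big|_\Sigma,\qquad i'\ge0,\quad j'\ge j,$$
and that $\mc L/I\mc L=\mc L_{0,j}$. By \eqref{bott}, the cohomology of $\mc L_{i',j'}$ is that of
$$V_{j'}(F)|_\sigma\otimes\OO_\sigma(k\sigma+j'K-i'\sigma).$$
This is a stable bundle on $\sigma$ of slope greater than $2g-2$. Hence $\op H^1(\mc L_{i',j'})=0$ for all $i'$ and $j'$, and $\op H^0(\mc L_{0,j})\ne0$. In particular, the map
$$\varprojlim_t\op H^0(\mc L/I^t\mc L)\longrightarrow\op H^0(\mc L_{0,j})$$
is surjective. By Lemma \ref{fiber} and the theorem on formal functions, its source is the completion of the stalk $(\phi_*\mc L)_u$. So the map $(\phi_*\mc L)_u\to\op H^0(\mc L_{0,j})$ is nonzero.

For $a\gg0$ the sheaf $(\phi_*\mc L)(a)$ is globally generated. We thus obtain a section $s_1$ of $\mu(k\sigma+aa_0P)$ on $\Omega$ which lies in $I_\partial^{\,j}$, and whose term of type $(0,j)$ is nonzero. So $w_b(s_1)=bj$.

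It remains to adjust the line bundle. Choose $m=a_0m'$ with $m'\ge a$ and $mc\ge k$. Let $s_2$ be a section of $\mu((m-aa_0)P)$, pulled back from $U$ and nonzero at $u$. Then $w_b(s_2)=0$. Let $\theta_\xi$ be the section of $\mu(\sigma)$ from Lemma \ref{equation}. Its restriction to $\partial$ vanishes simply along $\partial_\sigma$, so $w_b(\theta_\xi)=1$. The product
$$s=s_1\,s_2\,\theta_\xi^{\,mc-k}$$
is a section of $\mu(mH)$ on $\Omega$. It extends to $M^\circ$ by Proposition \ref{model}, and
$$w_b(s)=bj+mc-k<mc.\qedhere$$
\end{proof}

\section{Applications}\label{apps}

Here we prove Theorem \ref{main}, Corollary \ref{groups} and Theorem \ref{positive}, and give an example on a rational surface.

\subsection{Application One: Ruled surfaces}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f:Z\to C$ be the projection. Let $\sigma$ be the section with normal bundle $\eta^{-1}$, and let $\sigma_\infty\sim\sigma+f^*\eta$ be a section disjoint from it. In additive notation, $-K\sim2\sigma+f^*(\eta-K_C)$. Put
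$$c=1+\frac{2g-2}{e},\qquad P=-K-c\sigma.$$
Then $P$ is numerically equivalent to $(2-c)\sigma_\infty$, and $c<2$ because $e>2g-2$. So $P$ is nef and big. Since $Z$ has Picard number two, $\sigma$ is the only integral curve on which $P$ has degree zero.

By Theorem \ref{general}(3), $R(\BB^n,\mu(-K))$ is not finitely generated. By \eqref{serre} it is the even part of $R(\BB^n,\DD)$, which is therefore not finitely generated either. The latter ring is a domain, so each nonzero piece of odd degree embeds in a piece of even degree, and is finite dimensional. This proves (1).

For (2), one computes $eP|_\sigma\sim(2g-2)\eta-eK_C$. If this class is not torsion, then $P$ is not semiample. By the theorem of Zariski quoted in Section \ref{nef}, $R(Z,-K)$ is not finitely generated. It is a quotient of the even part of $R(\mc U,\DD)$, by Theorem \ref{general}(1).
\end{proof}

\subsubsection{Example: A rational surface}

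Let $Z$ be the blow-up of $\PP^2$ at $15$ very general points of a smooth cubic. Let $h$ be the class of a line, and $Q\sim-K$ the strict transform of the cubic. The divisor $H=2h+Q$ is nef and big, with $H\cdot Q=0$, and $H|_Q$ is not torsion. As in Zariski's original example \cite{Z}, the ring $R(Z,H)$ is not finitely generated.

For $r=2$ we have $\lambda(\OO(h))^{\otimes2}\cong\DD^{\otimes2}\otimes\mu(2h)\cong\mu(H)$. So for $n\gg0$, the line bundle with fibers $\det R\Gamma(Z,E(h))^{-1}$ has a section ring which is not finitely generated. This holds on $\BB^n$, and on every open substack containing it.

\subsection{Application Two: Other groups}

\begin{proof}[Proof of Corollary \ref{groups}]
Apply the constructions of Section \ref{bundles} to the vector bundles $E\times_GV$. This gives line bundles $\mu_V(H)$ and sections $\theta_{V,\xi}$ on all of $\Bun_G(Z)$. Since $V$ is self-dual, $\DD(V)^{\otimes2}\cong\mu_V(-K)$.

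Take $r=2$, and let $d>0$ be the Dynkin index of $V$ as a representation of $\SL(2)$. On $\Bun_{\SL(2)}(\widetilde C)$, the determinant line bundle of $V$ is the $d$-th power of that of the standard representation \cite{LS}. So $\mu_V(C)$ pulls back to $\mu(dC)$ on $\BB^n$, and hence $\mu_V(H)$ pulls back to $\mu(dH)$ for every $H$. These isomorphisms are unique up to scalars, by Lemma \ref{extend}.

On the part of $M^\circ$ where the sheaves are locally free along $C$, the section $\theta_{V,\xi}$ is pulled back from a section on $\Bun_{\SL(2)}(\widetilde C)$ which is nonzero at the trivial bundle. As in Lemma \ref{equation}, $\beta_F(\theta_{V,\xi})$ has divisor $dC$ for general $F$.

For very general $F$, let $R'$ be the image of $R(\mc U,\DD(V)^{\otimes2})$ in $R(Z,-dK)$. As in the proof of Theorem \ref{general}(1), it contains the $d$-th power of each element of a homogeneous basis of $R(Z,-K)$. So $R(Z,-K)$ is integral over $R'$. Its fraction field is finitely generated over $\CC$, and is therefore finite over that of $R'$. If $R'$ were finitely generated, finiteness of integral closure would make $R(Z,-K)$ a finite $R'$-module, contrary to the hypothesis.
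\end{proof}

\subsection{Application Three: Cases where finite generation holds}

\begin{proof}[Proof of Theorem \ref{positive}]
We begin with (3). By \eqref{serre} and Section \ref{veronese}, it suffices to treat a power of $\mu(-K)$. If $K$ is torsion, some power is trivial, and its section ring is $\CC[t]$ by Lemma \ref{extend}. If $-K$ is nef and big, it is semiample by the basepoint-free theorem, and Theorem \ref{general}(2) applies.

In cases (1) and (2), suppose $s$ is a nonzero section of $\DD^{\otimes m}$ on $\BB^n$, with $m>0$. Passing to a power, assume that $r$ divides $m$. If $r\ge3$, then $s$ extends to $M^\circ$ as a section of $\DD^{\otimes m}$, by normality. If $r=2$, it extends as a section of $\mu(-\frac m2K)$, by Lemma \ref{extend}.

\smallskip
\emph{Suppose some positive multiple $aK$ is effective.} By Theorem \ref{general}(1), $\mu(aK)$ has a nonzero section $\tau$. By \eqref{serre}, $(s\cdot\iota^*s)^a\tau^m$ is a nonzero regular function on $\BB^n$, and so a nonzero constant.

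If $r\ge3$, it follows that $s$ vanishes nowhere on $M^\circ$, because $\partial$ has codimension at least two. This is absurd, since $\DD$ restricts to $\OO(1)$ on $\PP(F)$. If $r=2$, applying $\beta_F$ shows that $-amK$ has a nonzero section, contrary to (2).

\smallskip
\emph{Suppose no positive multiple of $K$ is effective.} Then $Z$ is birationally ruled, and $K$ is not pseudoeffective. Choose a smooth very ample curve $C_1$ of genus at least $2$ with $K\cdot C_1<0$. In case (2), also choose such a curve $C_2$ with $K\cdot C_2>0$. We take $n$ large enough for Lemma \ref{restrict}(2) to apply to these curves.

Let $j$ be the order of $s$ along $\partial$, and restrict its leading term to $\PP(F)$ for very general $F$. By \eqref{bott} we get a nonzero section of
$$V_{m,j}(F)\otimes\OO(jK)\quad\text{if } r\ge3,\qquad\qquad V_j(F)\otimes\OO\big((j-\tfrac m2)K\big)\quad\text{if } r=2.$$
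If the coefficient of $K$ is nonnegative, restrict this section to a general member of $|C_1|$. Otherwise restrict it to a general member of $|C_2|$. By Lemma \ref{restrict}(2) and openness of stability, we obtain a nonzero section of a stable bundle of slope at most zero. The slope is zero only if the coefficient of $K$ is zero, and then the representation is $V_{m,0}$ or $V_{m/2}$, of dimension greater than one. In either case the bundle has no sections, a contradiction.
\end{proof}

\section{History and open questions}\label{history}

\subsection{History of the problem}

On a smooth curve, the section ring of the determinant of cohomology is that of an ample line bundle on a projective moduli space. Belkale and Gibney \cite{BG} obtained finite generation for $\SL(r)$ on all stable curves. Their theorem has since been extended to parabolic bundles by Moon and Yoo \cite{MY}, to type $C$ by Wilson \cite{W}, and to all classical types by Zhang and Zhou \cite{ZZ}.

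On a surface, the closest earlier results are those of Le Potier and Li \cite{LP,Li}. They proved that $\mu(A)$ is semiample on the moduli space of $A$-semistable sheaves, and Li identified the image with the Donaldson--Uhlenbeck compactification in rank two. Balaji \cite{Bal} treated principal bundles. All of this concerns an ample class. In rank two the line bundle $\DD$ corresponds instead to the class $-K/2$, which need not even be nef. We know of no earlier answer to the question of \cite{BG} for surfaces.

Several ingredients used here are classical. Section rings on surfaces which are not finitely generated go back to Zariski \cite{Z}. The anticanonical rings of the ruled surfaces in Theorem \ref{main}(2) were studied by Sakai and B\u adescu \cite{Sa,Bad}, and their failure to be finitely generated is not new. Deforming kernels of $\OO^{\oplus r}\to\bigoplus\OO_{z_i}$ to stable bundles is the algebraic form of Taubes' gluing construction, used by Artamkin among others.

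The absence of sections in Proposition \ref{lower} is the fact behind Mumford's example of a strictly nef divisor which is not ample \cite[Chapter I, Section 10]{Ha}. For $r=2$, the surface $\Sigma$ of Section \ref{mumford} is Mumford's ruled surface. Lemma \ref{fiber} exhibits it as a full fiber of a contraction of the moduli space, and this is what allows it to obstruct finite generation.

\subsection{The remaining surfaces}

By Theorem \ref{positive}, the undecided cases for $R(\BB^n,\DD)$ have $r=2$, with $Z$ birationally ruled and $-K$ pseudoeffective. For geometrically ruled surfaces over a curve of genus $g\ge2$, only the invariant $e=2g-2$ is left. For smaller $e$ the class $-K$ is not pseudoeffective, and for larger $e$ Theorem \ref{main} applies.

\begin{question}
Is $R(\BB^n,\DD)$ finitely generated for $r=2$ and $n\gg0$ on every rational surface?
\end{question}

\begin{question}
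Suppose $H$ is big, $R(Z,H)$ is finitely generated, and the normal surface $\op{Proj}R(Z,H)$ has log terminal singularities. Is $R(\BB^n,\mu(H))$ finitely generated for $n\gg0$?
\end{question}

Theorem \ref{general}(2) answers the second question when $H$ is nef. Theorem \ref{general}(3) shows that the condition on the singularities cannot simply be dropped.

\end{document}
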